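# Exact linear effective potentials in the lattice Yukawa model

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sum over two saddle points predicts that the effective potential of a theory with a broken discrete symmetry has a linear part, and gives a closed formula for the effective action on that part. We prove that this formula is asymptotically exact in the lattice Yukawa model with a quartic scalar potential and massless fermions, in every dimension $d\ge3$ and at all couplings. Quantum fluctuations only replace the bare minimum by the true vacuum expectation value (v.e.v.). The linear part is unique and has zero slope. The v.e.v. is a continuous function of the couplings, so it cannot jump at a chiral transition.

## 1 Introduction

The effective potential is a Legendre transform and is therefore convex. When a symmetry is spontaneously broken it has a linear part, the Maxwell construction, which was traced to two competing saddle points in [2]. Alexandre [1] kept only these saddle points and computed the effective action of a real scalar field in closed form. For a Yukawa model he obtained a linear potential with a slope proportional to the fermion condensate. Fluctuations are neglected in that calculation. The aim of this article is to include all of them, on the lattice.

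Let $\Lambda$ be a torus of even side $L\ge4$ in dimension $d\ge3$, with $V=L^d$ sites, and let

$$S=\frac\kappa2\sum_{\langle xy\rangle}(\phi_x-\phi_y)^2+\sum_xU(\phi_x)+\sum_{a=1}^N\bar\psi^a(D+g\phi)\psi^a,\qquad U(\phi)=\lambda\phi^4+r\phi^2 .$$

Here $\kappa,\lambda,g>0$, $r$ is real, and $N\ge0$ is even. The massless staggered Dirac operator has the non-zero entries

$$D_{x,x+e_\mu}=-D_{x+e_\mu,x}=\tfrac12(-1)^{x_1+\dots+x_{\mu-1}},$$

with an extra minus sign when $x_\mu=L/2$, which makes the fermions antiperiodic. One naive Dirac fermion in $d=4$ corresponds to $N=4$, so the direct discretisation of the model of [1], with a quartic potential, is included.

Let $Z_L(h)$ and $\langle\cdot\rangle_h$ be the partition function and the expectation for the action $S-h\sum_x\phi_x$. Let $m_B$ be the average of $\phi$ over a set $B$. Define

$$w_L(h)=\frac1V\ln\frac{Z_L(h)}{Z_L(0)},\qquad \Gamma_L(\phi_c)=V\sup_h\,[h\phi_c-w_L(h)] .$$

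**Theorem.** *For all these couplings the limit $U_{eff}=\lim_{L\to\infty}\Gamma_L/V$ exists, and there is $v\ge0$ with the following properties.*

*(i) $U_{eff}$ is continuously differentiable, vanishes on $[-v,v]$, and is strictly convex on each side of this interval.*

*(ii) At $h=0$ the law of $m_\Lambda$ converges to $\frac12(\delta_v+\delta_{-v})$. For every real $t$, $Z_L(t/V)/Z_L(0)\to\cosh(tv)$, and for $|\phi_c|<v$,*

$$\lim_{L\to\infty}\Gamma_L(\phi_c)=\frac{1+s}2\ln(1+s)+\frac{1-s}2\ln(1-s),\qquad s=\frac{\phi_c}v. \tag{1}$$

*(iii) $v$ is a continuous function of $(\kappa,\lambda,r,g)$.*

*(iv) $v$ is at least its value for $N=0$, and $v>0$ when $r$ is sufficiently negative.*

Up to the normalisation $\Gamma_L(0)=0$, equation (1) is the formula of [1] for degenerate minima, with these minima replaced by $\pm v$. It determines the effective action itself up to $o(1)$, and not only its value per unit volume.

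The saddle-point calculation has been extended to $O(N)$ fields [3] and to one-loop and tunnelling corrections [4]. For bosonic lattice models at low temperature, the decomposition of the partition function into a sum over phases is a theorem [5]. Exact results at all temperatures are known for the Ising model [6] and for lattice $\phi^4$ theory [7]. The case $N=0$ of the theorem is essentially contained in [7], combined with classical results. These proofs use random-current or random-cluster representations, which are not available with a fermion determinant.

With fermions, long-range order has been proved for strongly coupled staggered models [8] and for two-dimensional Gross–Neveu models with many flavours [9]. A Lee–Yang theorem for fermionic Hamiltonians is given in [10]. Long-range order, or analyticity for $h\neq0$, does not exclude further phases coexisting at $h=0$. Such phases would spoil (1) and could make $v$ jump. We know of no earlier proof of (ii) or (iii) for a Yukawa theory at general couplings.

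We exclude these phases by adding a small interaction that favours them and showing that the Lee–Yang property survives. For Ising spins, this robustness of the Lee–Yang property goes back to Ruelle [11]. Section 2 extends it to the unbounded quartic field, by showing that this field contains an exact Ising component. Section 3 adds the fermions and proves the theorem.

## 2 Self-interacting real scalar field

The scalar weight can be written as

$$\exp\Big(\kappa\sum_{\langle xy\rangle}\phi_x\phi_y\Big)\prod_x\rho(\phi_x),\qquad \rho(\phi)=e^{-\lambda\phi^4-\bar r\phi^2},\qquad \bar r=r+d\kappa. \tag{2}$$

We first recall its Lee–Yang property, and then show that it tolerates a certain non-ferromagnetic perturbation.

### 2.1 Lee–Yang property

A polynomial is *stable* if it has no zero when all its variables have positive real part. Let $\mathcal S$ be the class of limits of stable polynomials, with convergence in all the norms $\sup_z|F(z)|e^{-a|z|^2}$, $a>0$. We use the following facts from Lieb and Sokal [12, Sec. 2].

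- **(S1)** $\mathcal S$ is closed under products, and under replacing variables by positive multiples of other variables. If $F\in\mathcal S$ is not identically zero and all $\mathrm{Re}\,z_i>0$, then $F\ne0$ and $\mathrm{Re}(\partial_iF/F)\ge0$.
- **(S2)** If $F(z)\in\mathcal S$ and $T(s,\zeta)$ is a stable polynomial, then $T(\partial_z,\zeta)F(z)\in\mathcal S$. Here $\zeta$ is a possibly empty set of further variables.
- **(S3)** The operator $\exp(\sum J_{ij}\partial_i\partial_j)$ preserves $\mathcal S$ when all $J_{ij}\ge0$.

The transform $f(h)=\int e^{h\phi}\rho\,d\phi$ is even and entire of order $4/3$, and it has only imaginary zeros [13]. Hence

$$f(h)=f(0)\prod_j\Big(1+\frac{h^2}{y_j^2}\Big)\in\mathcal S,\qquad 0<y_1\le y_2\le\dots,\qquad\sum_jy_j^{-2}<\infty .$$

**The zeros have bounded gaps.** Integration by parts shows that the real Schwartz function $F(y)=f(iy)$ satisfies

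$$4\lambda F'''-2\bar rF'=yF. \tag{3}$$

Thus $4\lambda(2FF''-F'^2)-2\bar rF^2$ has derivative $2yF^2$ and vanishes at infinity, so it is non-positive for $y\ge0$. In terms of $\xi=F'/F$, this says $\xi'\le-\xi^2/2+\bar r/(4\lambda)$.

Put $C_0=5+\sqrt{|\bar r|/\lambda}$. Wherever $|\xi|\ge C_0$ we have $\xi'\le-\xi^2/4$, so $\xi$ blows up within a distance $4/5$, forwards or backwards. If $F$ has no zero in $[a,a+3]$, with $a\ge0$, it follows that $|\xi|\le C_0$ on $[a+1,a+2]$. On that interval $F$ keeps its sign and varies by at most a factor $e^{C_0}$. Integrating (3) against a fixed non-negative smooth bump supported there, and moving the derivatives onto the bump, gives $a\le C$. So every interval $[a,a+3]$ with $a$ large contains a zero.

**Bounded approximations of the field.** Define

$$\tau_j(\phi)=\frac2{\rho(\phi)}\int_0^\infty\cos(y_jt)\,\rho(\phi+t)\,dt .$$

This function is odd because $f(\pm iy_j)=0$. It is bounded for $\phi\ge0$, hence everywhere. For $\phi\ge0$, two integrations by parts give

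$$|\tau_j(\phi)|\le\frac4{y_j^2\rho(\phi)}\int_\phi^\infty|\rho''|\le\frac{C(1+\phi^3)}{y_j^2}.$$

The transform of $\tau_j\rho$ is $2hf(h)/(h^2+y_j^2)$. These transforms add up to $f'$, so $\sum_j\tau_j(\phi)=\phi$. For an integer $n\ge1$, set

$$u=\sum_{j\le n}\tau_j,\qquad q(h)=\prod_{j\le n}\Big(1+\frac{h^2}{y_j^2}\Big),\qquad\tilde f=\frac fq .$$

Then $u$ is odd and bounded, the transforms of $\rho$ and $u\rho$ are $q\tilde f$ and $q'\tilde f$, and

$$|\phi-u(\phi)|\le\delta_n(1+|\phi|^3),\qquad\delta_n\to0\ \text{ as }n\to\infty. \tag{4}$$

### 2.2 Ising component of the quartic field

The next lemma says that, as far as the Lee–Yang property is concerned, $\phi$ contains a summand $\eta\sigma$ with $\sigma=\pm1$.

**Lemma 1.** *There are $\eta>0$ and a function $\Phi(z,k)=\Phi_0(z)\cosh k+\Phi_1(z)\sinh k$ in $\mathcal S$ such that $\Phi(h,\eta h)=\tilde f(h)$.*

*Proof.* We first place positive weights on the zeros which imitate Lebesgue measure, using an iteration from irregular sampling theory [14]. Let $\pi(t)$ be the point nearest to $t$ among the $\pm y_j$ with $j>n$. It is defined almost everywhere and is odd. Since the gaps are bounded, $|\pi(t)-t|\le\Delta$ for some $\Delta$.

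Take a real even Schwartz function $K$ with $\hat K=1$ on $[-1,1]$, and put $K_\gamma(y)=\gamma K(\gamma y)$. The operator

$$(E\omega)(y)=\int[K_\gamma(y-\pi(t))-K_\gamma(y-t)]\,\omega(t)\,dt$$

has norm $O(\gamma\Delta)$ on $L^\infty$. Fix $\gamma>0$ so small that this norm is at most $1/3$. Then $\omega=(1+E)^{-1}1$ is even, with values in $[1/2,3/2]$.

Let $\nu$ be the image of $\omega\,dt$ under $\pi$. It is positive, even, and uniformly bounded on unit intervals. The equation $\omega+E\omega=1$ reads

$$\nu-1=(\nu-\omega)-K_\gamma*(\nu-\omega). \tag{5}$$

Now set

$$R(h)=\int p_h\,d\nu,\qquad p_h(y)=\frac h{\pi(h^2+y^2)}.$$

The function $R$ is odd and meromorphic, is imaginary on the imaginary axis, and has positive real part for $\mathrm{Re}\,h>0$. For real $h\ge1$, the Fourier transform of $p_h-K_\gamma*p_h$ is $(1-\hat K(p/\gamma))e^{-h|p|}$, which is smooth and vanishes for $|p|\le\gamma$. Therefore

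$$|p_h-K_\gamma*p_h|(y)\le\frac{Ce^{-\gamma h/2}}{1+y^2},$$

and (5) gives $R(h)=1+O(e^{-\gamma h/2})$.

The function $\Theta=(1-R)/(1+R)$ satisfies $|\Theta|\le1$ in the closed right half-plane. Thus $e^{\gamma h/2}\Theta$ is of exponential type there, and is bounded on the imaginary and positive real axes. The Phragmén–Lindelöf principle, applied in the two quadrants and then in the half-plane, gives $|\Theta(h)|\le e^{-\gamma\,\mathrm{Re}\,h/2}$. We take $\eta=\gamma/8$.

The product $G=\tilde fR$ is entire and of order less than 2, since $|G(h)|\le|h|\tilde f(|h|)\int y^{-2}d\nu$. Define

$$\Phi_0=\tilde f\cosh\eta h-G\sinh\eta h,\qquad\Phi_1=G\cosh\eta h-\tilde f\sinh\eta h .$$

Then $\Phi(h,\eta h)=\tilde f(h)$. For $\mathrm{Re}\,h>0$ we have $\Phi_0+\Phi_1=e^{-\eta h}\tilde f\,(1+R)\neq0$ and

$$\Big|\frac{\Phi_0-\Phi_1}{\Phi_0+\Phi_1}\Big|=|e^{2\eta h}\Theta|<1 .$$

So the even function $\Phi_0$ and the odd function $\Phi_1$ have only imaginary zeros, and $\mathrm{Re}(\Phi_1/\Phi_0)>0$ in the right half-plane. Apart from common zeros, their zeros are therefore simple and interlace.

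Truncate their Hadamard products, keeping the same common factors in both and preserving the interlacing. This gives polynomials $A_0,A_1$ with $\mathrm{Re}(A_1/A_0)>0$ in the right half-plane, by the Hermite–Biehler theorem. Hence $A_0(z)+sA_1(z)$ is stable, and (S2) gives $(A_0(z)+A_1(z)\partial_k)\cosh k\in\mathcal S$. Removing the truncation gives $\Phi\in\mathcal S$. ∎

### 2.3 A non-ferromagnetic perturbation

**Lemma 2.** *Let $B$ be a cube with at least two sites. There is $\varepsilon_0=\varepsilon_0(n,B)>0$ such that, for $0\le\varepsilon\le\varepsilon_0$, the function*

$$F_B(h)=\int\Big(1-\varepsilon\sum_{x\ne y\in B}u(\phi_x)u(\phi_y)\Big)\,e^{\kappa\sum_{\langle xy\rangle\subset B}\phi_x\phi_y}\prod_{x\in B}e^{h_x\phi_x}\rho(\phi_x)\,d\phi_x$$

*belongs to $\mathcal S$.*

*Proof.* Introduce the even real polynomial

$$Q(\zeta)=\Big(1-\varepsilon\sum_{x\ne y}\partial_{\zeta_x}\partial_{\zeta_y}\Big)\prod_xq(\zeta_x).$$

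By Lemma 1 and the chain rule, $F_B(h)$ is obtained by setting $\zeta=z=h$ and $k=\eta h$ in

$$\exp\Big(\kappa\sum_{\langle xy\rangle}\mathcal D_x\mathcal D_y\Big)\Big[Q(\zeta)\prod_x\Phi(z_x,k_x)\Big],\qquad\mathcal D_x=\partial_{\zeta_x}+\partial_{z_x}+\eta\,\partial_{k_x}.$$

Choose a spanning tree $\mathcal T$ of $B$ with root $o$, and for each $x$ a neighbour $x'\in B$. Put $J=\kappa\eta^2$ and $\theta=\kappa\eta$. The exponent above is

$$J\sum_{xy\in\mathcal T}\partial_{k_x}\partial_{k_y}+\theta\sum_x\partial_{k_{x'}}\partial_{\zeta_x}$$

plus terms with non-negative coefficients, which are harmless by (S3). Since $\partial_k^2\Phi=\Phi$, the exponential of the displayed part produces $T(\partial_k,\zeta)\prod_x\Phi(z_x,k_x)$. Here $T(s,\zeta)$ is the polynomial, affine in each $s_x$, whose values at $\sigma\in\{\pm1\}^B$ are

$$T(\sigma,\zeta)=e^{J\sum_{\mathcal T}\sigma_x\sigma_y}\,Q\big((\zeta_x+\theta\sigma_{x'})_{x\in B}\big).$$

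By (S2) it suffices to show that $T$ is stable. We follow the maximum-principle argument of [11].

Put $s_x=(1-t_x)/(1+t_x)$ and

$$\Psi(t,\zeta)=\frac{\prod_x(1+t_x)\;T(s,\zeta)}{\prod_xq(\zeta_x+\theta)}=\frac{\sum_\sigma T(\sigma,\zeta)\prod_{x:\sigma_x=-1}t_x}{\prod_xq(\zeta_x+\theta)} .$$

Write $\Psi=\Psi_++t_o\Psi_-$, according to the value of $\sigma_o$. The functions $\Psi_\pm$ do not depend on $t_o$ and are affine in $\varepsilon$. They are continuous on the compact set $|t_x|\le1$, $\mathrm{Re}\,\zeta_x\ge0$, with $\zeta_x=\infty$ included, and holomorphic in its interior.

At $\varepsilon=0$, $\Psi_+$ is an Ising partition function on $\mathcal T$ with $\sigma_o=+1$. A minus spin at $y$ has the activity

$$\tilde t_y=t_y\prod_{x:\,x'=y}\frac{q(\zeta_x-\theta)}{q(\zeta_x+\theta)},\qquad|\tilde t_y|\le1 .$$

Summing over a leaf gives the non-zero factor $e^J+\tilde te^{-J}$. It also multiplies the activity of the parent by $(e^{-J}+\tilde te^J)/(e^J+\tilde te^{-J})$, which has modulus at most 1. By induction, $\Psi_+$ has no zero on the compact set. By compactness this remains true for small $\varepsilon$.

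For imaginary $\zeta$ we have $T(-\sigma,\zeta)=\overline{T(\sigma,\zeta)}$. Reversing all spins then shows that $|\Psi_-|=|\Psi_+|$ when all $|t_x|=1$ and all $\zeta_x$ are imaginary. The maximum principle, applied to $\Psi_-/\Psi_+$ one variable at a time, gives $|\Psi_-|\le|\Psi_+|$ throughout. Thus $\Psi\ne0$ for $|t_o|<1$, and $T$ is stable. ∎

## 3 Yukawa model

Integrating out the fermions multiplies the weight (2) by $P^N$, where $P=\det(D+g\phi)$. Since $N$ is even, this defines a probability measure. We first collect the properties of $P$, then determine the shape of the effective potential, and finally derive (1).

### 3.1 Fermion determinant

For $A\subset\Lambda$, let $P_A$ be the determinant of $D+g\phi$ restricted to $A$. Since $D$ is real and antisymmetric,

$$P_A=\sum_{I\subset A}\mathrm{Pf}(D_{A\setminus I})^2\prod_{x\in I}g\phi_x. \tag{6}$$

So $P_A$ has non-negative coefficients, as in the fermion-bag method [15], and $P$ is even. Also, $P$ is stable, because $D+g\phi$ has a positive definite Hermitian part when all $\mathrm{Re}\,\phi_x>0$.

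The link signs in $D$ multiply to $-1$ round every plaquette and along every straight closed line. These data fix $D$ up to conjugation by a diagonal matrix of signs. Hence $P$ is invariant under translations and under permutations of the axes.

**Infrared bound.** Let $\vartheta$ be the reflection $x_1\mapsto1-x_1$. Let $M(\phi)$ be the restriction of $D+g\phi$ to the half $1\le x_1\le L/2$, and let $\Pi$ project on the two boundary layers of this half. Identifying the two halves by $\vartheta$,

$$D+g\phi=\begin{pmatrix}M(\phi)&-\Pi/2\\ \Pi/2&M(\vartheta\phi)^T\end{pmatrix}.$$

The Schur complement and Cauchy–Binet formulae give

$$P=\sum_{I,I'}4^{-|I|}H_{II'}(\phi)H_{II'}(\vartheta\phi),\qquad H_{II'}=\det M\,\det\big[(M^{-1})_{II'}\big].$$

Here $I,I'$ run over subsets of the boundary layers of equal size, and $H_{II'}$ is a real polynomial. So $P$, and hence $P^N$, is reflection positive for every plane bisecting bonds (compare [8, 9]).

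For a weight of this kind, Gaussian domination [16] gives, for real $h$ and $p\neq0$,

$$\Big\langle\Big|\sum_xe^{ipx}\phi_x\Big|^2\Big\rangle_h\le\frac V{\kappa\,\mathcal E(p)},\qquad\mathcal E(p)=\sum_\mu(2-2\cos p_\mu).$$

For a cube $B$ of side $\ell$ it follows that

$$\limsup_{L\to\infty}\big(\langle m_B^2\rangle_h-\langle m_\Lambda^2\rangle_h\big)\le\frac{I_\ell}\kappa,\qquad I_\ell=\int_{[-\pi,\pi]^d}\frac{d^dp}{(2\pi)^d}\frac{|\ell^{-d}\sum_{x\in B}e^{ipx}|^2}{\mathcal E(p)}. \tag{7}$$

Since $d\ge3$, $I_\ell$ is finite and tends to zero as $\ell\to\infty$.

**Moment bounds.** Consider more generally the partition function $Z(A,J)$ in which $P$ is replaced by $P_A$, the couplings $\kappa$ of the bonds in (2) are replaced by $J_{xy}\in[0,\kappa]$, and $h\ge0$. Constants below are independent of $L,A,J$, and are locally uniform in $h$ and the couplings.

Let $\langle\cdot\rangle^0$ be the purely scalar expectation, with $A=\emptyset$. For polynomials $F,G$ with non-negative coefficients, Griffiths' inequalities [17] state that

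$$\langle F\rangle^0\ge0,\qquad\langle FG\rangle^0\ge\langle F\rangle^0\langle G\rangle^0. \tag{8}$$

In particular $\langle F\rangle^0$ is non-decreasing in $J$ and $h$. Write $F\preceq G$ if $G-F$ has non-negative coefficients.

We have $\phi_x\partial_xP_A^N\preceq NP_A^N$. Integration by parts and (8) therefore give, in the model $(A,J)$,

$$\Big\langle\phi_x^{2k+1}\Big(4\lambda\phi_x^3+2\bar r\phi_x-h-\sum_yJ_{xy}\phi_y\Big)\Big\rangle\le(2k+1+N)\langle\phi_x^{2k}\rangle .$$

Choose $x$ to maximise $\langle\phi_x^{2k+4}\rangle$, and apply Hölder's inequality to the terms of lower degree. This yields

$$\sup_x\langle\phi_x^{2k+4}\rangle\le C_k,\qquad k=0,1,\dots \tag{9}$$

### 3.2 Convexity of the effective potential

We begin with the infinite-volume limit. By (9), switching off one $J_{xy}$ changes $\ln Z(A,J)$ by at most a constant. The same holds when a site $x$ is removed from $A$, as we now show.

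Expanding the Pfaffians in (6) along row $x$, and using Cauchy–Schwarz with $\sum_yD_{xy}^2=d/2$, gives

$$g\phi_xP_{A\setminus x}\preceq P_A\preceq g\phi_xP_{A\setminus x}+\frac d2\sum_{y\in A,\ y\sim x}P_{A\setminus\{x,y\}} .$$

The first inequality and (8) give $Z(A,J)\ge c\,Z(A\setminus x,J)$ with $c>0$.

Multiply the second by $F=\prod_{y\in A,\,y\sim x}g\phi_y$, and use $g\phi_yP_{A\setminus\{x,y\}}\preceq P_{A\setminus x}$. We obtain $FP_A\preceq GP_{A\setminus x}$, where $G$ is a polynomial in $\phi_x$ and its neighbours, of bounded degree and with bounded non-negative coefficients. Then (8) and (9) give

$$c\,\langle P_A^N\rangle^0\le\langle F^NP_A^N\rangle^0\le\langle G^NP_{A\setminus x}^N\rangle^0\le C\langle P_{A\setminus x}^N\rangle^0,$$

which is the converse bound.

Now pack $\Lambda$ with $\lfloor L/\ell\rfloor^d$ disjoint cubes of side $\ell$. Remove from $A$ all sites except the interior sites of the cubes, and switch off all bonds not contained in a cube. The partition function factorises, with the same factor for each cube. So $V^{-1}\ln Z_L(h)$ differs from a quantity independent of $L$ by $O(1/\ell+\ell/L)$, and $w=\lim w_L$ exists. It is even and convex, and by (9) it is continuous in $(\kappa,\lambda,r)$.

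In particular $Z_L(0)\ge c^V$. Hadamard's inequality $|P|\le\prod_x(d/2+g^2\phi_x^2)^{1/2}$ then proves the following bound for $t=1$, and convexity in $t$ extends it:

$$\frac1V\ln\Big\langle\exp\Big(t\sum_x(1+|\phi_x|^3)\Big)\Big\rangle_0\le Ct,\qquad0\le t\le1. \tag{10}$$

With site-dependent sources, the partition function is

$$P(\partial)^N\exp\Big(\kappa\sum_{\langle xy\rangle}\partial_x\partial_y\Big)\prod_xf(h_x), \tag{11}$$

which belongs to $\mathcal S$ by (S2) and (S3). Therefore $w_L$ is holomorphic for $\mathrm{Re}\,h>0$, with $\mathrm{Re}\,w_L'\ge0$. Holomorphic functions with non-negative real part that are bounded at one point form a normal family. By Vitali's theorem $w$ is holomorphic for $\mathrm{Re}\,h>0$, and all derivatives of $w_L$ converge locally uniformly there.

For $h>0$, (8) gives

$$w_L'(h)=\frac{\langle\phi_xP^N\rangle^0}{\langle P^N\rangle^0}\ge\langle\phi_x\rangle^0\ge\frac{f'(h)}{f(h)}. \tag{12}$$

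So $w'$ is analytic, non-decreasing and unbounded on $(0,\infty)$, hence strictly increasing. Define the v.e.v.

$$v=w'(0^+)=\inf_{h>0}\frac{w(h)}h. \tag{13}$$

By (12), the supremum defining $\Gamma_L(\phi_c)$ is attained in a compact set independent of $L$. Hence $\Gamma_L/V$ converges to the Legendre transform of $w$. This transform vanishes on $[-v,v]$, and on $(v,\infty)$ its derivative is the inverse function of $w'$. This proves (i).

### 3.3 Maxwell construction

We now show that no phase at $h=0$ has a local field of magnitude less than $v$. Fix $g$ and the couplings $\mathbf c=(\kappa,\lambda,r)$, and let $\langle\cdot\rangle'$ be the expectation at $h=0$ for nearby couplings $\mathbf c'$. For cubes $B$ of side $\ell$, we claim that

$$\liminf_{\ell\to\infty}\ \liminf_{L\to\infty,\ \mathbf c'\to\mathbf c}\langle m_B^2\rangle'\ge v^2,\qquad v=v(\mathbf c). \tag{14}$$

Suppose not. Then there is $\delta>0$ such that, for arbitrarily large $\ell$, we have $\langle m_B^2\rangle'\le v^2-\delta$ along some sequence $L\to\infty$, $\mathbf c'\to\mathbf c$.

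Take $u$ from section 2 for the couplings $\mathbf c$, and let $u_B$ be the average of $u(\phi_x)$ over $B$. Pack $\Lambda$ with cubes as before, and define

$$Y_B=\frac1{|B|^2}\sum_{x\ne y\in B}u(\phi_x)u(\phi_y),\qquad X=\prod_B(1-\varepsilon|B|Y_B),$$

$$\chi(b)=\frac1{\varepsilon V}\ln\big\langle X\,e^{\varepsilon b\sum_x\phi_x}\big\rangle_0 .$$

For small $\varepsilon$, depending only on $n$ and $\ell$, we have $X>0$, so $\chi$ is even and convex.

Inserting $X$ in (11) replaces the single-site factors and the internal bonds of each cube by the function $F_B$ of Lemma 2, with parameter $\varepsilon/|B|$. The remaining bonds and $P(\partial)^N$ preserve $\mathcal S$. Hence, for $\varepsilon$ small depending only on $n$ and $\ell$, the function $\chi$ is holomorphic for $\mathrm{Re}\,b>0$, with $\mathrm{Re}\,\chi'\ge0$.

We write $o(1)$ for errors that vanish in the following successive limits: $L\to\infty$ with $\mathbf c'\to\mathbf c$, then $\varepsilon\to0$, then $\ell\to\infty$, then $n\to\infty$. The limits are taken along the sequences above. Since $u$ is bounded, uniformly in $\phi$,

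$$\frac{\ln X}{\varepsilon V}=-\frac1V\sum_B|B|Y_B+o(1),\qquad Y_B=u_B^2+o(1).$$

By (4) and (9), $\langle Y_B\rangle=\langle m_B^2\rangle+o(1)$ in each of the states used below.

*Lower bound at $b=0$.* By (9), the relative entropy of $\langle\cdot\rangle'$ with respect to $\langle\cdot\rangle_0$ is at most $CV|\mathbf c'-\mathbf c|$. Jensen's inequality in the state $\langle\cdot\rangle'$ gives

$$\chi(0)\ge-\langle m_B^2\rangle'-o(1)\ge-v^2+\delta-o(1). \tag{15}$$

*Lower bound for $b\in[2v+1,2v+2]$.* Jensen's inequality in the state with source $h=\varepsilon b$ gives

$$\chi(b)\ge\frac{w_L(\varepsilon b)}\varepsilon-\langle m_B^2\rangle_{\varepsilon b}-o(1).$$

For $h>0$ we have $\langle m_\Lambda^2\rangle_h=w_L'(h)^2+w_L''(h)/V\to w'(h)^2$. With (7) and (13), this gives $\chi(b)\ge vb-v^2-o(1)$.

*Upper bound for the same $b$.* Use $-u_B^2\le v^2-2vu_B$, then (4), then Cauchy–Schwarz and (10):

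$$\begin{aligned}\chi(b)&\le v^2+\frac1{\varepsilon V}\ln\Big\langle\exp\Big(\varepsilon(b-2v)\sum_x\phi_x+2v\varepsilon\delta_n\sum_x(1+|\phi_x|^3)\Big)\Big\rangle_0+o(1)\\&\le v^2+\frac{w_L(2\varepsilon(b-2v))}{2\varepsilon}+C\delta_n+o(1)\\&=vb-v^2+o(1).\end{aligned}$$

Both bounds are uniform in $b$. We can therefore choose a diagonal sequence $\chi_j$ which converges to $vb-v^2$ on $[2v+1,2v+2]$, and which satisfies $\liminf\chi_j(0)\ge-v^2+\delta$ by (15).

By convexity, $\chi_j'\to v$ inside this interval. Since $\mathrm{Re}\,\chi_j'\ge0$, Vitali's theorem extends the convergence to all $b>0$. Take $b_0=2v+3/2$. On $[0,b_0]$ we have $0\le\chi_j'\le\chi_j'(b_0)$, so dominated convergence gives

$$\chi_j(0)=\chi_j(b_0)-\int_0^{b_0}\chi_j'(b)\,db\longrightarrow-v^2 .$$

This contradicts (15), and (14) is proved.

### 3.4 Linear effective potential

Equations (7) and (14), with $\mathbf c'=\mathbf c$, give $\liminf_L\langle m_\Lambda^2\rangle_0\ge v^2$.

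In the other direction, for $\delta,h>0$ the probability that $|m_\Lambda|\ge v+\delta$ is at most $2e^{-V[h(v+\delta)-w_L(h)]}$. By (13) this tends to zero if $h$ is small. Together with (9), it follows that $\langle(m_\Lambda^2-v^2)_+\rangle_0\to0$.

The two bounds imply $m_\Lambda^2\to v^2$ in $L^1$. Since the law of $m_\Lambda$ is even, it converges to $\frac12(\delta_v+\delta_{-v})$.

By convexity, $\langle e^{tm_\Lambda}\rangle_0\le e^{|t|w_L(1)}$ for $|t|\le V$. This gives uniform integrability, and so

$$\frac{Z_L(t/V)}{Z_L(0)}=\langle e^{tm_\Lambda}\rangle_0\longrightarrow\cosh(tv).$$

For $|\phi_c|<v$, the concave functions $t\phi_c-\ln\langle e^{tm_\Lambda}\rangle_0$ thus converge to a function with a unique maximum, at $\tanh(tv)=\phi_c/v$. Their suprema $\Gamma_L(\phi_c)$ converge to the value of this maximum, which is (1). This proves (ii).

By (13), $v$ is an infimum of continuous functions of $\mathbf c$, so it is upper semicontinuous. By (7) and the convergence just proved, applied at $\mathbf c'$,

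$$v(\mathbf c')^2\ge\limsup_{L\to\infty}\langle m_B^2\rangle'-\frac{I_\ell}{\kappa'} .$$

Letting $\mathbf c'\to\mathbf c$ and then $\ell\to\infty$, (14) gives lower semicontinuity. A change of $g$ is absorbed in $\mathbf c$ by rescaling $\phi$, so (iii) follows.

The first inequality in (12) shows that fermions never decrease $v$. Finally, (7) with $\ell=1$ and (8) give

$$v^2\ge\frac{\int\phi^2\rho\,d\phi}{\int\rho\,d\phi}-\frac{I_1}\kappa .$$

The right-hand side tends to infinity as $r\to-\infty$. This proves (iv) and completes the proof of the theorem. ∎

**Slope and condensate.** A term $-h_0\phi$ in the bare potential only adds $-h_0\phi_c$ to $U_{eff}$. This gives the exact version of the tilted segment of [1]. Without such a term the slope is zero, in contrast with the non-zero slope found in [1] for the Yukawa model. That calculation uses the same condensate at both saddle points, whereas the discrete chiral symmetry reverses its sign.

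The exact behaviour follows from (ii). Let $v>0$ and $h=t/V$, so that the classical field is $\phi_c=v\tanh(tv)$ in the limit. Integration by parts gives $g\langle\bar\psi_x\psi_x\rangle_h=h-\langle U'(\phi_x)\rangle_h$, with a sum over flavours. Since $U'$ is odd and $\sinh(tm_\Lambda)-\mathrm{sgn}(m_\Lambda)\sinh(tv)\to0$ in $L^2$,

$$g\langle\bar\psi_x\psi_x\rangle_{t/V}=-\frac{\phi_c}v\,\big\langle U'(\phi_x)\,\mathrm{sgn}\,m_\Lambda\big\rangle_0+o(1).$$

So the condensate is linear in $\phi_c$ along the Maxwell segment. It is cancelled by the scalar force and produces no tilt.

## 4 Conclusion

In the lattice Yukawa model, the two-saddle form of the effective action survives all quantum corrections, at every coupling. The effective potential is flat exactly on $[-v,v]$ and joins its strictly convex part with a continuous derivative. The order parameter $v$ has no discontinuity anywhere in the phase diagram.

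These results hold at fixed lattice spacing, and the proof gives no rate of convergence in (1). For $N>0$ we have not located the region where $v=0$, nor proved that it is non-empty. The theorem shows that $v$ tends to zero continuously wherever that region is reached.

A natural continuation is the complex scalar field, for which the two points $\pm v$ should become a circle. Our argument would then need a two-component version of Lemma 2. A dynamical gauge field is a further difficulty, since averaging over it need not preserve the Lee–Yang property.
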